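\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Odd degree and bounded partial quotients]
{Algebraic Laurent series of odd degree with bounded partial quotients}
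\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We ask for Laurent series over finite fields of
characteristic $p$ that are algebraic of odd degree and have bounded partial
quotients. We prove that the three roots $w\in\F_5((t^{-1}))$ of
\[
t(w^3+w^2+w+1)=w
\]
have partial quotients of degree at most two. Thus badly approximable cubics,
found by Baum and Sweet in characteristic two, also exist in odd
characteristic. More generally, for odd $d\ge3$ prime to $p$ we obtain a series
of degree $d$ with bounded partial quotients if $p\le 5$, if
$p\equiv1\pmod 3$, or if $d$ has a prime factor larger than $p$. The proofs
relate good rational approximations to second order differential equations on
curves of genus one.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with continued fractions of algebraic Laurent series over
finite fields of odd characteristic. We show that such a series can have
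bounded partial quotients although its degree is odd and greater than one. In
particular, we exhibit a cubic series with this property.

For real algebraic numbers of degree at least three, boundedness of the partial
quotients has not been decided in a single case. Over finite fields the
situation is different. Mahler~\cite{Ma49} gave algebraic series that are
extremely well approximable, while in 1976 Baum and Sweet~\cite{BS76} found a
cubic series over $\F_2$ whose partial quotients have degree at most two. More
examples in characteristic two are contained in~\cite{BS77}, and
Robbins~\cite{Ro99} carried out a computer survey of cubics in this
characteristic. In odd characteristic the first nonquadratic examples are due
to Mills and Robbins~\cite{MR86}. They were extended to large families by
Lasjaunias, Ruch, and Yao~\cite{La00b,LR02,LY15}, and fourth roots of rational
functions over $\F_5$ were added recently in~\cite{NH26} (see
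also~\cite{CCL26} and the survey~\cite{La00a}). The series of Mills and Robbins
and their generalizations are given by equations of the even degree $p^s+1$.
To the best of our knowledge, it has remained open whether the cubic of Baum
and Sweet has a counterpart in odd characteristic, and no example of any odd
degree was known there.

Our approach does not determine the continued fraction. It builds on ideas of
Osgood~\cite{Os75}, Voloch~\cite{Vo88}, and de~Mathan~\cite{dM92}: a rational
approximation can either be controlled by differentiation, or it arises from a
simpler one by the Frobenius map. As in Mason's inequality~\cite{Ma84}, we
obtain the control from the Riemann--Hurwitz formula. On a curve of genus one
the resulting bound misses the one we need by exactly one unit. In the extremal
case there appears a differential equation with a full set of rational
solutions, that is, a dormant indigenous bundle in the sense of
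Mochizuki~\cite{Mo99} (for the link with tamely ramified maps see also
Osserman~\cite{Os04}). We exclude this case by showing that the equation cannot
be defined over the constant field. A descent combined with an obstruction in
the constant field also underlies the counterexamples to the $t$-adic
Littlewood conjecture in~\cite{AB25,LS26}.

Let us describe the results in more detail. After some preparation in
Section~\ref{sec:2}, we introduce dormant potentials and prove our basic
criterion in Section~\ref{sec:3}. In characteristic five the criterion is easy
to check. This is done in Section~\ref{sec:4}, where Theorem~\ref{thm:cubic}
shows that all partial quotients of the roots of
\begin{equation}\label{eq:cubic}
t(w^3+w^2+w+1)=w
\end{equation}
in $\F_5((t^{-1}))$ have degree at most two.

The remaining sections concern an arbitrary odd degree $d\ge 3$ prime to the
characteristic~$p$. In Section~\ref{sec:5} we attach series of degree $d$ to
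the $d$-torsion of an elliptic curve. Section~\ref{sec:6} shows that, for a
suitable curve, they have bounded partial quotients whenever $d$ has a prime
factor larger than $p$ (Theorem~\ref{thm:large}). Hence odd degrees occur in
every odd characteristic, and for $p=3$ every $d$ as above occurs. Finally, in
Section~\ref{sec:7} we obtain every such $d$, including $d=3$, for $p=5$ and
for all $p\equiv 1\pmod 3$ (Theorem~\ref{thm:all}). The cases that we do not
settle are listed in Remark~\ref{rem:open}.

\section{Continued fractions and curves of genus one}\label{sec:2}

Throughout the paper $p$ is an odd prime, $k$ is an algebraic closure of
$\F_p$, and $\F_q$ is a finite subfield of $k$. We write $\ord_\infty=-\deg$
for the valuation of $\F_q((t^{-1}))$. If $R=P/Q\in\F_q(t)$ is in lowest terms,
we set $h(R)=\max(\deg P,\deg Q)$.

An irrational $\alpha\in\F_q((t^{-1}))$ has a continued fraction
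$[a_0;a_1,a_2,\ldots]$ with $a_n\in\F_q[t]$. It has \emph{bounded partial
quotients} if the degrees of the $a_n$ are bounded. The convergents
$R_n=P_n/Q_n$ satisfy
\begin{equation}\label{eq:cf}
\ord_\infty(\alpha-R_n)=2\deg Q_n+\deg a_{n+1}
\end{equation}
(\emph{cf.}~\cite{La00a}). The difference $h(R_n)-\deg Q_n$ is bounded, and it
is zero if $\deg\alpha\le0$.

Let $\cC$ be a smooth, projective, geometrically connected curve of genus one
over a perfect field of characteristic $p$, and let $L$ be its function field.
Points of $\cC$ are always geometric points. Fix a derivation $\partial$ of $L$
given by a vector field without zeros and poles. Its field of constants is
$L^p$, and
\begin{equation}\label{eq:hasse}
\partial^p=H\partial
\end{equation}
for a constant $H$, the Hasse invariant. For nonconstant $x\in L$ we denote by
$\deg x$ the degree of $x:\cC\to\mathbb{P}^1$ and by $e_z(x)$ its ramification
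index at $z$. If $x\notin L^p$, the Riemann--Hurwitz formula gives
\begin{equation}\label{eq:RH}
2\deg x\ge\sum_{z\in\cC}(e_z(x)-1),
\end{equation}
with equality if and only if no $e_z(x)$ is divisible by $p$. For such $x$ we
define
\[
u(x)=\frac34\Big(\frac{\partial^2x}{\partial x}\Big)^2
-\frac12\,\frac{\partial^3x}{\partial x}.
\]
This is $-1/2$ times the Schwarzian derivative. It does not change if
$\partial$ is replaced by $-\partial$. We recall its standard properties.

\begin{lemma}\label{lem:schwarz}
Let $x,\tilde x\in L\setminus L^p$. Then the following assertions hold.
\begin{enumerate}
\item The solutions of $\partial^2\varphi=u(x)\varphi$ in $L$ have the
$L^p$-basis $\varphi_0,x\varphi_0$, where $\varphi_0=(\partial x)^{(p-1)/2}$.
\item We have $u(\tilde x)=u(x)$ if and only if $\tilde x=\gamma(x)$ for some
$\gamma\in\PGL_2(L^p)$.
\item If $e_z(x)=1$, then $u(x)$ is regular at $z$. If $e_z(x)=j$ is prime to
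$p$ and $s$ is a local parameter at $z$ with $(\partial s)(z)=1$, then
$u(x)=\frac{j^2-1}{4}s^{-2}+O(s^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=\partial\varphi_0/\varphi_0=-\frac12\partial^2x/\partial x$. Then
$u(x)=\partial g+g^2$, so $\varphi_0$ and $x\varphi_0$ are solutions. A second
order equation has at most two solutions that are independent over the
constants. This proves (i). In (ii), one direction is the M\"obius invariance
of the Schwarzian derivative and the other follows from~(i). For (iii) we
extend the constants and assume $x(z)=0$. Then $\partial x$ has order $j-1$, so
$g=-\frac{j-1}2s^{-1}+O(1)$, and $g$ is regular if $j=1$.
\end{proof}

Every solution of $\partial^2\varphi=u\varphi$ satisfies
$\partial^n\varphi=A_n(u)\varphi+B_n(u)\partial\varphi$, where
\[
A_0=1,\quad B_0=0,\quad A_{n+1}=\partial A_n+uB_n,\quad
B_{n+1}=A_n+\partial B_n.
\]
If $\partial^iu$ is given the weight $i+2$, then $B_p(u)$ is a polynomial in
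$u,\partial u,\ldots$ that is homogeneous of weight $p-1$. Its only term
without derivatives is $u^{(p-1)/2}$. For instance,
$B_5(u)=u^2+3\partial^2u$.

\begin{lemma}\label{lem:B}
If $\partial^2\varphi=u\varphi$ has two solutions in $L$ that are independent
over $L^p$, then $B_p(u)=H$.
\end{lemma}

\begin{proof}
By \eqref{eq:hasse} both solutions satisfy
$A_p\varphi+(B_p-H)\partial\varphi=0$, and their Wronskian is nonzero.
\end{proof}

\section{Dormant potentials}\label{sec:3}

In this section we show that \eqref{eq:RH} can be improved for functions with
many symmetries, provided that certain differential equations do not exist over
the constant field.

\begin{definition}[Dormant potential]
Let $M$ be a field of characteristic $p$ and let $\Delta\in M[t]$ be a monic
quartic. A polynomial $u\in M[t]$ of degree at most two is called a
\emph{dormant potential} for $\Delta$ if the kernel of
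\[
\cL=\Delta\frac{d^2}{dt^2}+\frac{\Delta'}2\frac{d}{dt}-u
\]
on $M(t)$ has dimension two over $M(t^p)$.
\end{definition}

\begin{remark}\label{rem:closed}
The operator $\cL$ is an endomorphism of the free $M[t^p]$-module $M[t]$ of
rank $p$, and its kernel has rank at most two. Thus $u$ is dormant if and only
if all minors of size $p-1$ vanish. This is a system of polynomial equations in
the coefficients of $\Delta$ and $u$. Hence dormancy is unaffected by field
extensions and is preserved under specialization. It is also preserved if
$(\Delta(t),u(t))$ is replaced by
$(\beta^{-4}\Delta(\beta t+\beta'),\beta^{-2}u(\beta t+\beta'))$ with
$\beta\ne0$. If $\cL$ has a polynomial solution of degree $n$, then the
coefficient $\kappa$ of $t^2$ in $u$ satisfies
\begin{equation}\label{eq:kappa}
\kappa=n(n+1).
\end{equation}
In particular, $\kappa\in\F_p$ for every dormant potential.
\end{remark}

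Suppose that $\Delta$ has distinct roots. Then $y^2=\Delta(t)$ defines a curve
of genus one, on which we take $\partial=y\,d/dt$. It is classical that the
constant $H=H(\Delta)$ in \eqref{eq:hasse} is the coefficient of $t^{p-1}$ in
$\Delta^{(p-1)/2}$. Since $\cL=\partial^2-u$, Lemma~\ref{lem:B} shows that each
dormant potential satisfies
\begin{equation}\label{eq:dormant}
B_p(u)=H(\Delta).
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $\Delta\in\F_q[t]$ be a monic quartic with distinct roots that has no
dormant potential in $\F_q[t]$. Let $\cC$ be a curve of genus one over $\F_q$
whose function field $L$ contains $\sqrt\Delta$ and is Galois over $\F_q(t)$,
with group $G$ of order $2\delta$ prime to $p$. Let $x\in L$ be nonconstant.
Assume that $\delta$ divides $\deg x$ and that each $G$-conjugate of $x$ is of
the form $\gamma(x)$ with $\gamma\in\PGL_2(\F_q)$. Then
\[
e_z(x)\le\frac{\deg x}{\delta}
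\]
for every pole $z\in\cC$ of $t$.
\end{proposition}

\begin{proof}
The map from $\cC$ to the curve $y^2=\Delta$ is a separable map between curves
of genus one and is therefore unramified. Hence $\partial=y\,d/dt$ has no zeros
or poles on $\cC$, and $t$ has $2\delta$ simple poles. These are permuted
transitively by $G$, so $x$ has the same ramification index $j$ at all of them.

Suppose that $x$ is a counterexample of least degree. Write $\deg x=\delta n$,
so that $j\ge n+1$. If $x=x_1^p$ with $x_1\in L$, then $x_1$ satisfies the
assumptions as well, because $\F_q$ is perfect and $p\nmid\delta$. As degree
and ramification indices are both divided by $p$, it is a smaller
counterexample. Thus $x\notin L^p$, and \eqref{eq:RH} yields
\[
2\delta n\ge\sum_{z\in\cC}(e_z(x)-1)\ge2\delta(j-1)\ge2\delta n.
\]
Equality holds throughout. Consequently $p\nmid j$, and $x$ is unramified
outside the poles of $t$.

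The group $G$ preserves $\partial$ up to sign, so $u(x)\in\F_q(t)$ by
Lemma~\ref{lem:schwarz}~(ii). By part (iii) of that lemma, $u(x)$ is a
polynomial of degree at most two. The elements $1,t,\ldots,t^{p-1}$ form a
basis of $\F_q(t)$ over $\F_q(t^p)$ and also of $L$ over $L^p$, and
$\partial^2-u(x)$ has the same matrix in both cases. By
Lemma~\ref{lem:schwarz}~(i) the kernel of this matrix has dimension two. Hence
$u(x)$ is a dormant potential in $\F_q[t]$, a contradiction.
\end{proof}

\section{A badly approximable cubic over $\F_5$}\label{sec:4}

For $p=5$ equation \eqref{eq:dormant} can be solved by hand.

\begin{lemma}\label{lem:five}
Let $M$ be a field of characteristic $5$ and let $\Delta\in M[t]$ be a monic
quartic with distinct roots. If $\Delta$ has a dormant potential in $M[t]$,
then $H(\Delta)$ is a square in $M$ or $\Delta'$ has a root in $M$.
\end{lemma}

\begin{proof}
A translation of $t$ changes neither $\partial$ nor $H$. So we may assume that
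$\Delta=t^4+at^2+bt+c$. For $u=\kappa t^2+\lambda t+\mu$, the equation
$u^2+3\partial^2u=H$ reads
\[
(\kappa t^2+\lambda t+\mu)^2+\kappa\Delta+(t^3-2at-b)(2\kappa t+\lambda)=H.
\]
The coefficient of $t^4$ gives $\kappa\in\{0,2\}$. If $\kappa=0$, the
coefficient of $t^3$ gives $\lambda=0$, and then $H=\mu^2$. If $\kappa=2$, the
coefficients of $t^2$ and $t$ give $\mu=\lambda^2-a$ and
$\lambda\mu-a\lambda-b=0$. Hence
$\Delta'(\lambda)=-(\lambda^3-2a\lambda-b)=0$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:cubic}
Equation \eqref{eq:cubic} is irreducible over $\F_5(t)$ and has three roots in
$\F_5((t^{-1}))$. All partial quotients of each of these roots have degree at
most two.
\end{theorem}

\begin{proof}
The equation expresses $t$ as a rational function of degree three in $w$, so it
is irreducible. Since $w^3+w^2+w+1=(w-2)(w-3)(w-4)$, Hensel's lemma gives roots
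$w_1,w_2,w_3\in\F_5[[t^{-1}]]$ with distinct nonzero constant terms. We number
them in any order. The discriminant of the equation is $-\Delta$, where
\[
\Delta=t^4+3t^3+t^2+t=t(t^3+3t^2+t+1).
\]
The cubic factor has no root in $\F_5$, so $\Delta$ has distinct roots. We have
$H(\Delta)=2$, which is not a square. The derivative
$\Delta'=4t^3+4t^2+2t+1$ takes the values $1,1,3,1,4$ at $t=0,1,2,3,4$. By
Lemma~\ref{lem:five} there is no dormant potential in $\F_5[t]$.

The field $L=\F_5(w_1,w_2,w_3)$ has constant field $\F_5$, contains
$\sqrt\Delta$, and has the Galois group $S_3$ over $\F_5(t)$. It is ramified
only over the four roots of $\Delta$. There the inertia groups are cyclic,
because $5\nmid 6$, and they act nontrivially on $\sqrt\Delta$. So they have
order two. The genus $g$ of the corresponding curve $\cC$ thus satisfies
$2g-2=-12+4\cdot3=0$, and the alternating group $A_3$ acts freely on $\cC$.

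Let $R=P/Q$ be the $n$-th convergent of $w_1$, so that $h(R)=\deg Q$. Consider
the cross-ratio
\[
x=\frac{(P-w_1Q)(w_2-w_3)}{(P-w_2Q)(w_1-w_3)}.
\]
Let $z$ be the pole of $t$ given by the inclusion $L\subset\F_5((t^{-1}))$. By
\eqref{eq:cf}, $x$ has a zero of order $2\deg Q+\deg a_{n+1}$ at $z$. In
particular, $x$ is nonconstant. On $\cC$ we have $\deg t=6$ and $\deg w_i=2$.
The poles of the numerator and of the denominator of $x$ are bounded by the
divisor $h(R)(t)_\infty+\sum_i(w_i)_\infty$. Hence $\deg x\le6\deg Q+6$.

Permutations of $w_1,w_2,w_3$ act on the cross-ratio by elements of
$\PGL_2(\F_5)$. The element belonging to a $3$-cycle has a fixed point in
$\mathbb{P}^1(k)$, and the fibre of $x$ over this point is an $A_3$-invariant
divisor. Therefore $3$ divides $\deg x$. Proposition~\ref{prop:criterion} with
$\delta=3$ now gives
\[
2\deg Q+\deg a_{n+1}\le\frac{\deg x}3\le 2\deg Q+2.\qedhere
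\]
\end{proof}

\begin{example}
The root of \eqref{eq:cubic} with constant term $4$ has the expansion
\[
w=[4;\,3t,\,t+3,\,4t+1,\,2t,\,\ldots].
\]
Every irrational element of a cubic field is a M\"obius transform of a
generator, and such transforms preserve boundedness of the partial quotients
(\emph{cf.}~\cite{BS76,Ro99}). So all elements of $\F_5(w)\setminus\F_5(t)$
have bounded partial quotients.
\end{example}

\section{Series attached to torsion points}\label{sec:5}

From now on $d\ge3$ is an odd integer prime to $p$. Let $E$ be an elliptic
curve over $\F_q$ with origin $O$, and assume that $E[d]\subset E(\F_q)$. By
the Weil pairing, $\F_q$ contains the $d$-th roots of unity. Choose an even
function of degree two and a nonzero odd function in $\F_q(E)$, and let $t$ and
$y$ be their compositions with the multiplication map $[d]:E\to E$. Then
$L=\F_q(E)$ is Galois over $\F_q(t)$ with the group
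\[
G=\{z\mapsto\pm z+T\,:\,T\in E[d]\}
\]
of order $2d^2$.

\begin{definition}[Equivariant functions]
For a character $\chi:E[d]\to k^\times$ of order $d$ we set
\[
\cE_\chi=\{x\in k(E)^\times\,:\,x(-z)=x(z)^{-1}\text{ and }
x(z+T)=\chi(T)x(z)\text{ for }T\in E[d]\}.
\]
\end{definition}

Each $x\in\cE_\chi$ is nonconstant. Its divisor of zeros is invariant under
$E[d]$, so $d^2$ divides $\deg x$. In the next lemma these functions take over
the role of the cross-ratio.

\begin{lemma}\label{lem:series}
Let $z_0\in E(\F_q)$ be a pole of $t$ of order $\varepsilon$, where either
$\varepsilon=1$, or $\varepsilon=2$ and $z_0=O$. Suppose that there is a
character $\chi$ of order $d$ such that
\[
e_{z_0}(x)\le\varepsilon\,\frac{\deg x}{d^2}\qquad
\text{for all }x\in\cE_\chi\cap L.
\]
Then $\F_q((t^{-1}))$ contains a series of degree $d$ over $\F_q(t)$ with
bounded partial quotients.
\end{lemma}

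\begin{proof}
By Kummer theory there is $g\in L^\times$ with $g(z+T)=\chi(T)^{(d+1)/2}g(z)$
for all $T\in E[d]$. Then $x_0(z)=g(z)/g(-z)$ belongs to $\cE_\chi$. Put
\[
\alpha=y\,\frac{x_0+1}{x_0-1}.
\]
This function is even. Its $G$-conjugates are the $d$ distinct functions
$y(\zeta x_0+1)/(\zeta x_0-1)$ with $\zeta^d=1$, so $\alpha$ has degree $d$
over $\F_q(t)$. If $\varepsilon=1$, the completion of $L$ at $z_0$ is
$\F_q((t^{-1}))$. If $z_0=O$, the even elements of this completion form
$\F_q((t^{-1}))$. In both cases $\alpha\in\F_q((t^{-1}))$, and
$\ord_{z_0}=\varepsilon\ord_\infty$ on this field.

For $R\in\F_q(t)$ the function $x_R=x_0(R-y)/(R+y)$ lies in $\cE_\chi\cap L$
and satisfies
\[
\deg x_R\le2d^2h(R)+\deg x_0+\deg y,\qquad
x_R-1=\frac{(x_0-1)(R-\alpha)}{R+y}.
\]
Let $R$ run through the convergents of $\alpha$. Then $R+y$ tends to
$\alpha+y\ne0$. Hence
$e_{z_0}(x_R)=\varepsilon\ord_\infty(\alpha-R)+O(1)$, and the assumption gives
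$\ord_\infty(\alpha-R)\le2h(R)+O(1)$. The claim follows from~\eqref{eq:cf}.
\end{proof}

\section{Degrees with a large prime factor}\label{sec:6}

In this section we apply Lemma~\ref{lem:series} with $z_0=O$. We compare a
hypothetical extremal function with its Galois conjugates modulo M\"obius
transformations whose coefficients are $p^N$-th powers. Such classes are
essentially the dormant opers of level $N$ of Wakabayashi~\cite{Wa22}. Step~3
below is a form of the very stability of Laumon~\cite{Lau88}. No results from
these papers are needed.

\begin{proposition}\label{prop:large}
Let $E$ be an elliptic curve over a finite field $\F\subset k$, and let
$\Gamma\subset E[d]$ be a cyclic subgroup of order $d$. Suppose that the number
of conjugates of $\Gamma$ under $\Gal(k/\F)$ is divisible by a prime $\ell>p$.
Then
\[
e_O(x)\le\frac{2\deg x}{d^2}
\]
for every character $\chi$ with kernel $\Gamma$ and every $x\in\cE_\chi$.
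\end{proposition}

\begin{proof}
In this proof $L=k(E)$, and $\partial$ is defined over $\F$. Let $x$ be a
counterexample of least degree, where $\chi$ ranges over all characters with
kernel $\Gamma$. Write $\deg x=d^2n$ and $j=e_O(x)\ge2n+1$. A $p$-th root of
$x$ in $L$ would be a smaller counterexample in $\cE_{\chi^{1/p}}$, so
$x\notin L^p$. The ramification index of $x$ is $j$ at all $d^2$ points of
$E[d]$. Thus \eqref{eq:RH} shows that $j=2n+1$, that $p\nmid j$, and that $x$
is unramified outside $E[d]$.

Replacing $x$ by $-x$ if necessary, we have $x(O)=1$. Then $f=(x-1)/(x+1)$ is
an odd function with a zero of order $j$ at $O$, and $G$ acts on $f$ by
elements of $\PGL_2(k)$. All Galois conjugates of $f$ share these properties
and are unramified outside $E[d]$.

Choose a power $\tau$ of the Frobenius automorphism of $k/\F$, with exponent
prime to $\ell$, such that the size of the $\tau$-orbit $\mathcal{O}$ of $f$ is
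a power of $\ell$. Then $\tau\Gamma\ne\Gamma$. We claim that for every
$N\ge1$
\begin{equation}\label{eq:claim}
\text{all elements of $\mathcal{O}$ are equivalent under }\PGL_2(L^{p^N}).
\end{equation}
This suffices. Indeed, $f$ has degree $p\ge3$ over $L^p$, so the element of
$\PGL_2(L^p)$ that takes $f$ to $\tau f$ is unique. By \eqref{eq:claim} it lies
in $\PGL_2(k)$. Hence $f$ and $\tau f$ have the same stabilizer in $E[d]$,
which means that $\Gamma=\tau\Gamma$, a contradiction.

We prove \eqref{eq:claim} by induction on $N$. Since $\tau$ permutes the
equivalence classes in $\mathcal{O}$ transitively, their number is a power of
$\ell$. So it is enough to show that there are at most $p$ classes.

\emph{Step 1: The case $N=1$.} Let $\tilde f\in\mathcal{O}$. By
Lemma~\ref{lem:schwarz}, the function $u(\tilde f)-u(f)$ is $G$-invariant, is
regular outside $E[d]$, and has at most a simple pole at $O$. Being even, it is
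regular at $O$, and therefore it is a constant $c\in k$. By Lemma~\ref{lem:B}
we have $B_p(u(f)+c)=H$, which is a monic equation of degree $(p-1)/2$ for $c$.
By Lemma~\ref{lem:schwarz}~(ii), $c$ determines the class of $\tilde f$.

\emph{Step 2: A space of quadratic polynomials.} Assume \eqref{eq:claim} for
some $N\ge 1$ and put $r=p^N$. For $\tilde f\in\mathcal{O}$ there is a unique
transformation $\gamma(Z)=(\gamma_1Z+\gamma_2)/(\gamma_3Z+\gamma_4)$ in
$\PGL_2(L)$ with
\begin{equation}\label{eq:gamma}
\gamma_3^rf\tilde f+\gamma_4^r\tilde f-\gamma_1^rf-\gamma_2^r=0.
\end{equation}
Let $\partial$ act on $L(Z)$ with $\partial Z=0$, and define
\[
\theta(Z)=\frac{\partial\gamma(Z)}{d\gamma/dZ}
=\theta_0+\theta_1Z+\theta_2Z^2\in L[Z].
\]
The derivation $\cD=\partial-\theta\,d/dZ$ kills $\gamma(Z)$. If
$\eta\in\PGL_2(L)$ and $\eta\circ\gamma$ gives the same $\theta$, then $\cD$
also kills $\eta(\gamma(Z))$, so $\eta\in\PGL_2(L^p)$. Thus $\theta$ determines
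the class of $\tilde f$ under $\PGL_2(L^{pr})$. We collect three properties of
$\theta$.

(a) For $g\in G$ let $\rho_g\in\PGL_2(k)$ be obtained from the transformation
that takes $f$ to $f\circ g$ by extracting $r$-th roots of the entries. Define
$\tilde\rho_g$ in the same way from $\tilde f$. Let a superscript $g$ indicate
that the coefficients are composed with $g$. The uniqueness of $\gamma$ gives
$\gamma^g\circ\rho_g=\tilde\rho_g\circ\gamma$, and hence
\begin{equation}\label{eq:equiv}
\theta^g(\rho_g(Z))=\pm\rho_g'(Z)\,\theta(Z)\qquad(g:z\mapsto\pm z+T).
\end{equation}
Note that $\tilde\rho_g$ does not occur in this relation.

(b) The $\theta_i$ are regular at each point $z\notin E[d]$. To see this, apply
constant M\"obius transformations that turn $f$ and $\tilde f$ into local
parameters at $z$. Scale the $\gamma_i$ so that they are regular and not all
zero at $z$. Since $r\ge3$, the terms of order $0$, $1$, and $2$ in
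\eqref{eq:gamma} show successively that $\gamma_2(z)=0$, that $\gamma_1(z)$ and
$\gamma_4(z)$ can only vanish together, and that in this case $\gamma_3(z)=0$
as well. Hence the determinant of $\gamma$ is a unit at $z$.

(c) Let $\nu\ge0$ be the even integer with $|\nu-j/r|<1$. Then
\begin{equation}\label{eq:orders}
\ord_O\theta_0\ge\nu,\qquad\ord_O\theta_1\ge0,\qquad\ord_O\theta_2\ge-\nu.
\end{equation}
Indeed, the orders at $O$ of the four terms in \eqref{eq:gamma}, when finite,
are congruent to $2j,j,j,0$ modulo $r$. The residues of $2j$, $j$, and $0$ are
distinct, so the least order is attained exactly by the two middle terms. We
may thus take $\gamma_4=1$. Then $\gamma_1$ is a unit at $O$,
$\ord_O\gamma_2>j/r$, and $\ord_O\gamma_3>-j/r$. As $f$ and $\tilde f$ are odd
and $\gamma$ is unique, $\gamma_2$ and $\gamma_3$ are odd functions. Hence
$\ord_O\gamma_2\ge\nu+1$ and $\ord_O\gamma_3\ge1-\nu$. Now \eqref{eq:orders}
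follows from
\[
(\gamma_1-\gamma_2\gamma_3)\,\theta=\partial\gamma_2
+(\partial\gamma_1+\gamma_3\partial\gamma_2-\gamma_2\partial\gamma_3)Z
+(\gamma_3\partial\gamma_1-\gamma_1\partial\gamma_3)Z^2.
\]

Let $\Theta$ be the $k$-vector space of all $\theta\in L[Z]$ of degree at most
two that satisfy \eqref{eq:equiv} and \eqref{eq:orders} and whose coefficients
are regular outside $E[d]$. For $\theta\in\Theta$ the discriminant
$\disc\theta=\theta_1^2-4\theta_0\theta_2$ is $G$-invariant, and it is regular
at $O$ and outside $E[d]$. So $\disc$ is a quadratic form on $\Theta$ with
values in $k$.

\emph{Step 3: The form $\disc$ has no nontrivial zero.} Suppose that
$0\ne\theta\in\Theta$ has a double root $f_1\in\mathbb{P}^1(L)$. By
\eqref{eq:equiv} we have $f_1\circ g=\rho_g(f_1)$ for all $g\in G$. The
$\rho_g$ have no common fixed point, so $f_1$ is a nonconstant function. It is
odd, and $x_1=(1+f_1)/(1-f_1)$ belongs to $\cE_{\chi^{1/r}}$. Write
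$\deg x_1=d^2n_1$.

Since $\theta=\theta_2(Z-f_1)^2$, the numbers
\[
m_z=\min_i\ord_z\theta_i=\ord_z\theta_2+2\min(0,\ord_zf_1)
\]
have the sum $-2d^2n_1$. They are nonnegative outside $E[d]$ and, by
\eqref{eq:equiv}, constant on $E[d]$. Hence $m_O\le-2n_1$, and
\eqref{eq:orders} gives $2n_1\le-\ord_O\theta_2\le\nu$. It follows that
\[
2\ord_Of_1=\ord_O\theta_0-\ord_O\theta_2\ge4n_1.
\]
As $f_1$ is odd, we even have $e_O(x_1)=\ord_Of_1\ge2n_1+1$. So $x_1$ is
another counterexample. But
\[
2n_1\le\nu<\frac jr+1\le\frac{2n+4}3\le2n,
\]
which contradicts the choice of $x$.

\emph{Step 4: Counting the classes.} Since $k$ is algebraically closed, Step~3
implies that $\dim\Theta\le1$. If $\Theta=0$, there is only one class.
Otherwise $\Theta=k\theta^*$ with $\disc\theta^*\ne0$. Suppose that
$\tilde f\in\mathcal{O}$ leads to $\theta=c\theta^*$. The derivation
$\cD^p-H\cD$ kills $L$ and $\gamma(Z)$, so it vanishes on $L(Z)$. On the other
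hand, $(\cD^p-H\cD)(Z)$ is a polynomial in $c$ of degree $p$ with the leading
coefficient
\[
-\Big(\theta^*\frac d{dZ}\Big)^pZ=-(\disc\theta^*)^{(p-1)/2}\,\theta^*\ne0.
\]
Here the equality holds because $\theta^*d/dZ$ is conjugate to
$\sqrt{\disc\theta^*}\,Z\,d/dZ$ under a M\"obius transformation. Thus $c$
takes at most $p$ values, and the induction is complete.
\end{proof}

\begin{theorem}\label{thm:large}
Let $p$ be an odd prime. Let $d$ be an odd positive integer that is prime to
$p$ and has a prime factor $\ell>p$. Then there is a power $q$ of $p$ such that
$\F_q((t^{-1}))$ contains a series of degree $d$ over $\F_q(t)$ with bounded
partial quotients.
\end{theorem}

\begin{proof}
Let $q_0>\ell$ be a power of $p$. Every integer that is prime to $p$ and has
absolute value at most $2q_0$ is the trace of the Frobenius endomorphism $\pi$
of an elliptic curve over $\F_{q_0^2}$ (see \cite[Theorem~4.1]{Wa69}). Choose a
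curve $E$ with trace $2q_0-\ell$. Then $(\pi-q_0)^2=-\ell\pi$. Hence $\pi-q_0$
is nilpotent on $E[\ell]$. It does not vanish there, because its degree
$\ell q_0$ is not divisible by $\ell^2$. So $\pi$ permutes $\ell$ of the
subgroups of order $\ell$ cyclically.

Let $\Gamma\subset E[d]$ be a cyclic group of order $d$ that contains one of
these subgroups. The number of its conjugates is divisible by $\ell$. Choose an
extension $\F_q$ of $\F_{q_0^2}$ with $E[d]\subset E(\F_q)$, and let $t$ and
$y$ come from Weierstrass coordinates. By Proposition~\ref{prop:large} we can
apply Lemma~\ref{lem:series} with $z_0=O$ and a character with kernel $\Gamma$.
\end{proof}

\section{Arbitrary odd degrees}\label{sec:7}

To treat small degrees such as $d=3$ we return to
Proposition~\ref{prop:criterion}. The aim of this section is the following
result.

\begin{theorem}\label{thm:all}
Let $p$ be a prime with $p=5$ or $p\equiv1\pmod3$, and let $d\ge3$ be an odd
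integer prime to $p$. Then there is a power $q$ of $p$ such that
$\F_q((t^{-1}))$ contains a series of degree $d$ over $\F_q(t)$ with bounded
partial quotients.
\end{theorem}

We will find a Galois automorphism that moves every dormant potential of the
generic quartic, and then realize it as a Frobenius element. This requires four
lemmas.

Let $S=k[a,b,c]$ and $\Delta=t^4+at^2+bt+c$. For $\kappa\in\F_p$ put
$u=\kappa t^2+\lambda t+\mu$ with indeterminates $\lambda,\mu$. Each monomial
of $B_p(u)$ involves an even number of differentiations, so
$B_p(u)\in S[\lambda,\mu,t]$. Let $S_\kappa$ be the quotient of
$S[\lambda,\mu]$ by the coefficients of $B_p(u)-H(\Delta)$ with respect to $t$.
This ring is graded if $\lambda,\mu,a,b,c$ are given the weights $1,2,2,3,4$.
By \eqref{eq:kappa} and \eqref{eq:dormant}, each dormant potential for a
specialization of $\Delta$ with distinct roots defines a point of some
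$S_\kappa$.

\begin{lemma}\label{lem:finite}
The ring $S_\kappa$ is finite over $S$. It is unramified over a neighbourhood
of the point at which $\Delta=(t^2-1)^2$.
\end{lemma}

\begin{proof}
If $\Delta=y^2$ for a polynomial $y$, then $y$ divides $\partial^iu$ for
$i\ge1$. So \eqref{eq:dormant} implies that $u(t_0)^{(p-1)/2}=H$ at each root
$t_0$ of $y$.

For $y=t^2$ we have $H=0$, so every solution in $k$ has $\mu=0$. Then
$t^{i+1}$ divides $\partial^iu$, and the coefficient of $t^{(p-1)/2}$ in
$B_p(u)$ is $\lambda^{(p-1)/2}$. Hence $\lambda=0$. Thus $S_\kappa/(a,b,c)$ has
finite dimension over $k$, and the graded Nakayama lemma shows that $S_\kappa$
is finite over $S$.

For $y=t^2-1$ we have $H=1$. The fibre of $S_\kappa$ is then a quotient of the
\'etale algebra
$k[\lambda,\mu]/\big(u(1)^{(p-1)/2}-1,\,u(-1)^{(p-1)/2}-1\big)$.
\end{proof}

In what follows we write $e=(p+1)/2$.

\begin{lemma}\label{lem:poly}
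Let $M$ be algebraically closed, and let $u\in M[t]$ be dormant for a monic
quartic $\Delta\in M[t]$ with distinct roots. Then the polynomial solutions of
$\cL$ have an $M[t^p]$-basis $U,V$ of coprime polynomials with
\[
\deg U+\deg V=2p-1,\quad\deg U\not\equiv\deg V\!\!\pmod p,\quad
U'V-UV'\in M^\times\Delta^{e-1}.
\]
At a root of $\Delta$ each nonzero solution has order congruent to $0$ or $e$
modulo $p$, and some polynomial solution has order exactly $e$.
\end{lemma}

\begin{proof}
The polynomial solutions form a saturated $M[t^p]$-submodule of $M[t]$ of rank
two. Choose a basis $U,V$ for which the sum of the degrees is minimal. Then the
degrees are distinct modulo $p$, so the Wronskian has degree $\deg U+\deg V-1$.

Let $t_0\in M$. By saturation, no nontrivial $M$-linear combination of $U$ and
$V$ is divisible by $(t-t_0)^p$. Hence these combinations have two orders
$n_1<n_2<p$ at $t_0$, and the Wronskian has order $n_1+n_2-1$. The indicial
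equation is $n(n-1)=0$ if $\Delta(t_0)\ne0$, and $n(n-\frac12)=0$ otherwise.
So $(n_1,n_2)$ equals $(0,1)$ or $(0,e)$, respectively. All assertions follow.
\end{proof}

For the next two lemmas let $M=k((s^{\Q}))$ be the field of Hahn series with
rational exponents, and let $v$ be its valuation with $v(s)=1$. This field is
algebraically closed. We study dormant potentials near the quartic $t^4+t$,
which has a symmetry of order three.

\begin{lemma}\label{lem:local}
Let $p\equiv1\pmod3$ and $\kappa\in\F_p$. Let $a,\lambda,\mu\in M$ have
positive valuation, with $a\ne0$. If $\kappa t^2+\lambda t+\mu$ is dormant for
$t^4+at^2+t$, then $v(a)=i\,v(\lambda)$ for a positive integer
$i\equiv2\pmod3$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:closed}, $\kappa t^2$ is dormant for $\Delta_0=t^4+t$. The
corresponding operator $\cL_0$ and the given operator $\cL$ act by
\[
\cL_0t^n=(n(n+1)-\kappa)t^{n+2}+n(n-\tfrac12)t^{n-1},\qquad
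\cL t^n=\cL_0t^n-\lambda t^{n+1}+(an^2-\mu)t^n.
\]
We say that a polynomial has \emph{class} $i$ if all its exponents are
congruent to $i$ modulo~$3$. The operator $\cL_0$ raises the class by $2$. Note
that $p\equiv e\equiv1\pmod3$ and $e\le p-3$.

\emph{Step 1: The solutions of $\cL_0$.} Take a polynomial solution of order
$e$ at $t=0$, and pass to its part of class $1$. Since $\cL_0t^p$ has no term
$t^{p-1}$, the terms of degree at most $p-3$ form a solution by themselves.
Thus there is a monic solution $V_0$ of class $1$ and of order $e$ at $0$,
whose degree $m$ satisfies $e\le m\le p-3$. Up to a constant, $V_0$ is the
element of smaller degree in the basis of Lemma~\ref{lem:poly}. The other
element has degree $m'=2p-1-m$. We have $m'\equiv0\pmod3$ and $m<m'<m+p$. Hence
the solutions of degree at most $m'$ are the $k$-linear combinations of $V_0$
and a monic solution $U_0$ of class $0$ and degree $m'$. The polynomials $U_0$
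and $V_0$ are coprime, so $U_0(0)\ne0$. Moreover, $V_0$ does not vanish at the
roots of $t^3+1$, since otherwise its degree would be at least $3e>p$.

\emph{Step 2: The solutions of $\cL$.} By \eqref{eq:kappa} and
Lemma~\ref{lem:poly}, the basis element of smaller degree for $\cL$ has degree
$m$ or $p-1-m$. In the first case the other basis element has degree $m'$. In
the second case, multiplication by $t^p$ gives a solution of degree $m'$. So
there is a two-dimensional $M$-space of solutions of degree at most $m'$. It
has a basis with integral coefficients and independent reductions. By Step~1 we
can choose this basis $U,V$ such that it reduces to $U_0,V_0$ and such that the
coefficients of $(t^{m'},t^m)$ are $(1,0)$ in $U$ and $(0,1)$ in $V$. Then
$\deg V=m$ by \eqref{eq:kappa}.

Let $\mathcal{Z}$ be the affine $k$-scheme of all tuples $(a,\lambda,\mu,U,V)$
with $\cL U=\cL V=0$, where $U$ and $V$ are monic of degrees $m'$ and $m$, and
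$U$ has no term $t^m$. We have found a point of $\mathcal{Z}$ over the
valuation ring of $M$ that reduces to $o=(0,0,0,U_0,V_0)$.

\emph{Step 3: The tangent space at $o$.} Let
$(\dot a,0,\dot\mu,\dot U,\dot V)$ be a tangent vector on which $d\lambda$
vanishes. We show that it is zero. With $\dot\cL t^n=(\dot an^2-\dot\mu)t^n$ we
have
\[
\cL_0\dot U=-\dot\cL U_0,\qquad\cL_0\dot V=-\dot\cL V_0.
\]
Since $\deg\dot U<m'$ and $\deg\dot V<m$, Step~1 shows that $\dot U$ has class
$1$ and $\dot V$ has class $2$. Hence $J=\dot VU_0-V_0\dot U$ has class $2$ and
degree at most $2p-2$.

The Wronskian $W=U'V-UV'$ satisfies $\Delta W'+\frac12\Delta'W=0$, and its
value at $o$ is a constant multiple of $\Delta_0^{e-1}$. Therefore
$\Delta_0\dot W'+\frac12\Delta_0'\dot W$ is divisible by $\Delta_0^{e-2}$. As
$n+\frac12\ne0$ in $k$ for $0\le n<e-1$, the same is true of $\dot W$.

The function $J/V_0^2$ is the first variation of $-U/V$, and its derivative is
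the first variation of $-W/V^2$. This derivative vanishes to order at least
$e-2$ at the roots of $t^3+1$. Being a function of $t^3$, $J/V_0^2$ takes the
same value $c_0$ at these three roots. Thus $J-c_0V_0^2$ vanishes there to
order at least $e-1$. In the same way, the first variation $J/U_0^2$ of $V/U$
has a zero of order at least $e-1$ at $t=0$, since $J(0)=0$. We conclude that
$J-c_0V_0^2$ is divisible by $\Delta_0^{e-1}$. By comparing degrees, it is a
constant multiple of $\Delta_0^{e-1}$. But it has class $2$, whereas
$\Delta_0^{e-1}$ has class $0$. Hence $J=c_0V_0^2$, that is,
\[
\dot VU_0=V_0(\dot U+c_0V_0).
\]
Coprimality and $\deg\dot V<m$ give $\dot V=0$. Then $\dot U=-c_0V_0$, and
$\dot U=0$ because it has no term $t^m$. So $\dot\cL$ kills $U_0$ and $V_0$.
The constant term of $U_0$ yields $\dot\mu=0$, and the term $t^e$ of $V_0$
yields $\dot a=0$.

\emph{Step 4: Conclusion.} By Step~3, the maximal ideal $\mathfrak m$ of the
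local ring of $\mathcal{Z}$ at $o$ is generated by $\lambda$. The function $a$
is nonzero in this ring, because it is nonzero at the point found in Step~2.
Hence $a$ is a unit times $\lambda^i$ for some $i\ge1$, and both $a$ and
$\lambda^i$ span the nonzero space $\mathfrak m^i/\mathfrak m^{i+1}$. Let
$\omega$ be a primitive cube root of unity. The substitution
$t\mapsto\omega^{-1}t$ induces an automorphism of $\mathcal{Z}$ that fixes $o$,
multiplies $\lambda$ by $\omega$, and multiplies $a$ by $\omega^2$. Therefore
$i\equiv2\pmod3$. Evaluating at the point of Step~2 proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $p=5$ or $p\equiv1\pmod3$. There are a $k$-automorphism $\sigma$ of $M$ and
a quartic $\Delta^*=t^4+a^*t^2+b^*t+c^*\in M[t]$ fixed by $\sigma$ such that
$\sigma$ fixes no dormant potential for $\Delta^*$.
\end{lemma}

\begin{proof}
As $k^\times\cong\Q/\Z[1/p]\cong\Q/3\Z[1/p]$, there is a homomorphism
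$\psi:\Q\to k^\times$ with kernel $3\Z[1/p]$. Define
$\sigma(\sum c_\xi s^\xi)=\sum\psi(\xi)c_\xi s^\xi$. The nonzero elements fixed
by $\sigma$ have their valuation in $3\Z[1/p]$.

For $p=5$ take $\Delta^*=t^4+s^3t+s^3$, which has distinct roots. The square
roots of $H(\Delta^*)=2s^3$ have valuation $3/2$, and the roots of the
derivative of $\Delta^*$ have valuation $1$. So the claim follows from
Lemma~\ref{lem:five}, applied to the fixed field of $\sigma$.

For $p\equiv1\pmod3$ take $\Delta^*=t^4+s^3t^2+s^3t$. Suppose that
$\kappa t^2+\lambda^*t+\mu^*$ is dormant and fixed by $\sigma$. Put
$\lambda=\lambda^*/s$ and $\mu=\mu^*/s^2$. By Remark~\ref{rem:closed},
$\kappa t^2+\lambda t+\mu$ is dormant for $t^4+st^2+t$. Lemma~\ref{lem:finite}
shows that $v(\lambda)\ge0$ and $v(\mu)\ge0$. Since $1,2\notin3\Z[1/p]$, both
inequalities are strict. Now Lemma~\ref{lem:local} gives $1=i\,v(\lambda)$ with
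$i\equiv2\pmod3$. But $v(\lambda)\in\Z[1/p]$, so $i$ is a power of $p$ and thus
$i\equiv1\pmod3$. This is a contradiction.
\end{proof}

With these lemmas at hand we can prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $K=k(a,b,c)$, and let $\Omega$ be the finite normal extension of $K$
generated by the coefficients of all dormant potentials for the generic quartic
$\Delta$. These coefficients generate an $S$-algebra $S'$. It is the quotient
of a tensor product of rings $S_\kappa$ by a prime ideal lying over
$(0)\subset S$. By Lemma~\ref{lem:finite} this prime is minimal, and hence it
is homogeneous. So $S'$ and its normalization $\tilde S$ are nonnegatively
graded with degree zero part $k$. In particular, $\tilde S$ has only one
maximal ideal over $(a,b,c)$.

By Lemma~\ref{lem:finite}, the domain $S'$ is unramified over a neighbourhood
of the point $\Delta=(t^2-1)^2$. Since $S$ is normal, it is \'etale there
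\cite[Expos\'e~I, Th\'eor\`eme~9.5]{SGA1}. The quartics with a multiple root
form an irreducible hypersurface through this point. Thus $\Omega/K$ is Galois
and is unramified at the generic point of this hypersurface.

The quartic $\Delta^*$ of Lemma~\ref{lem:sigma} defines a homomorphism
$S\to M$. Extend it to $\iota:\tilde S\to M$. Any two extensions differ by an
element of $\Gal(\Omega/K)$, so $\sigma\circ\iota=\iota\circ g$ for some
$g\in\Gal(\Omega/K)$. If $g$ fixed a dormant potential $u$ for $\Delta$, then
$\iota(u)$ would be a dormant potential for $\Delta^*$ fixed by $\sigma$. Hence
$g$ fixes none.

Each root of $\Delta$ provides an origin for the curve $E:y^2=\Delta(t)$. Let
$\Lambda$ be the Galois extension of $K$ generated by these roots and, for each
choice of the origin, by the points of $E[d]$ and the preimages under $[d]$ of
the two poles of $t$. As $p\nmid d$, it is unramified outside the hypersurface
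considered above. Therefore $\Omega\cap\Lambda$ is unramified at all primes of
height one of $S$. By the purity of the branch locus
\cite[Expos\'e~X, Th\'eor\`eme~3.1]{SGA1}, the normalization of $S$ in
$\Omega\cap\Lambda$ is \'etale over $S$. It has only one point over the origin,
so $\Omega\cap\Lambda=K$. Consequently $g$ extends to an automorphism of
$\Omega\Lambda$ that is trivial on $\Lambda$.

Over a dense open subset $X$ of affine $3$-space, $\Omega\Lambda$ defines a
connected \'etale Galois cover $Y\to X$. We shrink $X$ so that at each of its
points the quartic has distinct roots, and its dormant potentials are precisely
the specializations of the generic ones and are pairwise distinct. The cover,
its automorphisms, the potentials, and the points used to define $\Lambda$ are
all defined over some finite field. Over each sufficiently large extension
$\F_q$ of this field, Chebotarev's theorem for varieties~\cite{La56} provides a
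point of $X(\F_q)$ whose Frobenius element is conjugate to $g$. (This is the
Lang--Weil estimate for the twist of $Y$ by $g$.)

The corresponding quartic $\Delta\in\F_q[t]$ has no dormant potential in
$\F_q[t]$. Its roots, the points of $E[d]$, and the preimages under $[d]$ of
the poles of $t$ are rational over $\F_q$. Composing $t$ and $y$ with $[d]$, we
arrive at the setting of Section~\ref{sec:5} with a simple pole
$z_0\in E(\F_q)$ of $t$. Let $\chi$ be any character of order $d$.
Proposition~\ref{prop:criterion} with $\delta=d^2$ applies to every
$x\in\cE_\chi\cap L$ and gives $e_{z_0}(x)\le d^{-2}\deg x$. The theorem now
follows from Lemma~\ref{lem:series}.
\end{proof}

\begin{remark}\label{rem:open}
Theorems~\ref{thm:large} and~\ref{thm:all} yield every odd degree $d\ge 3$
prime to $p$ if $p\in\{3,5\}$ or $p\equiv1\pmod3$. For $p\equiv2\pmod3$ with
$p\ge11$ they do not cover the degrees whose prime factors are all smaller than
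$p$. We also prove nothing about degrees divisible by $p$, such as cubics in
characteristic three. Finally, except in Theorem~\ref{thm:cubic}, the finite
field is produced by the proof and cannot be prescribed.
\end{remark}

\end{document}
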